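\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,stmaryrd,enumitem,tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
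\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\interior}{int}

\title{Finite stages of embedding calculus for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Goodwillie--Weiss tower for embeddings into an aspherical manifold of dimension at most two converges at a finite stage, with an optimal bound and also for noncompact manifolds. The diffeomorphism group of a compact aspherical surface is already equivalent to the second stage. For embeddings into the sphere or the projective plane, we compute the finite stages in terms of barycentre spaces and show that they do not suffice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
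Let $M$ and $N$ be smooth manifolds and $e_\partial\colon \partial M\hookrightarrow\partial N$ an embedding. The embedding calculus of Goodwillie and Weiss \cite{Wei99,GW99} compares the space of embeddings extending $e_\partial$ to a tower
\[\Emb_\partial(M,N)\lra T_\infty\Emb_\partial(M,N)\lra\cdots\lra T_2\Emb_\partial(M,N)\lra T_1\Emb_\partial(M,N),\]
whose $k$th stage is assembled from embeddings of a collar and at most $k$ discs. We say that the tower \emph{converges at stage $k$} if the map
\begin{equation}\label{eq:stage}
\Emb_\partial(M,N)\lra T_k\Emb_\partial(M,N)
\end{equation}
is a weak equivalence. In handle codimension at least three, Goodwillie, Klein, and Weiss showed that the connectivity of \eqref{eq:stage} tends to infinity with $k$ \cite{GW99,GK15}. Outside this range, Krannich and Kupers proved convergence at stage $\infty$ for compact $M$ and $N$ with $\dim(N)\le2$ \cite[Theorem A]{KK24a}. Their proof relies on an isotopy extension theorem for $T_\infty$ and does not address the finite stages. Here we determine how much of the tower is needed.

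\subsection{Convergence at a finite stage}
Write $c(M)$ for the number of components of $M$ that have empty boundary. We call a manifold \emph{aspherical} if all of its components are. In dimension at most two, this only rules out components diffeomorphic to $S^2$ or $\RP^2$.

\begin{atheorem}\label{thm:A}
Let $M$ and $N$ be possibly noncompact manifolds with $\dim(N)\le2$ and $\partial M$ compact, and let $e_\partial\colon\partial M\hookrightarrow\partial N$ be any embedding.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The tower converges at stage $\infty$.
\item If $N$ is aspherical and $c=c(M)$ is finite, then the tower converges at every stage $k\ge c+2$. For $k=c+1$, the map \eqref{eq:stage} is an inclusion of path components, up to weak equivalence.
\item The bound $c+2$ is optimal for every $c\ge0$: the tower does not converge at stage $c+1$ if $N=D^2$ and $M$ is the disjoint union of an arc and $c$ circles.
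\end{enumerate}
\end{atheorem}

If the source is a compact surface, then closed components cost nothing.

\begin{atheorem}\label{thm:B}
For a compact surface $M$, an aspherical surface $N$, and any $e_\partial$, the map
\[\Emb_\partial(M,N)\lra T_k\Emb_\partial(M,N)\]
is a weak equivalence for all $k\ge2$.
\end{atheorem}

\subsection{The sphere and the projective plane}
For the two remaining connected targets the answer is different. Let $B_k(M)$ be the \emph{barycentre space} of formal convex combinations of at most $k$ points of $M$, based at a point of $M$.

\begin{atheorem}\label{thm:C}
Let $N$ be $S^2$ or $\RP^2$, and let $M\neq\varnothing$ be a manifold without boundary with $c<\infty$ components.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $c+2\le k<\infty$ there is a weak equivalence
\[T_k\Emb(M,N)\simeq\Emb(M,N)\times\Map_*\big(B_k(M),\SO(3)\big)\]
under which \eqref{eq:stage} is the inclusion of the first factor. For these $k$, the map $T_{k+1}\Emb(M,N)\to T_k\Emb(M,N)$ factors up to homotopy through $\Emb(M,N)$.
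\item If $M$ embeds into $N$ and has a noncontractible component, then the tower converges at no finite stage $k\ge1$.
\end{enumerate}
\end{atheorem}

For instance, $T_k\Emb(S^1,S^2)\simeq\SO(3)\times\Omega^{2k-1}\SO(3)$ for $k\ge3$. For diffeomorphism groups we obtain a complete answer.

\begin{acorollary}\label{cor:D}
Let $\Sigma$ be a compact connected surface and $1\le k<\infty$. The map
\[\Diff_\partial(\Sigma)\lra T_k\Emb_\partial(\Sigma,\Sigma)\]
is a weak equivalence if and only if either $\Sigma$ is a disc, or $k\ge2$ and $\Sigma$ is neither $S^2$ nor $\RP^2$.
\end{acorollary}

\begin{remark}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The theorem of Krannich and Kupers is the compact case of Theorem~\ref{thm:A}~(i). We use it as an input and do not reprove it. It does not extend to targets of dimension three \cite{KK24b}.
\item Our main tool, Proposition~\ref{prop:estimate}, adapts the handle induction of \cite{GW99}, with truncatedness in place of connectivity. Asphericity of configuration spaces was used to study automorphisms of the little $2$-discs operad in \cite{Hor17} and \cite[Remark 3.5]{KK24a}.
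\item The second stage has a description in the style of Haefliger, in terms of pairs of points \cite{GKW03}. A classical relative of Theorem~\ref{thm:A}~(ii) for arcs, on path components, is Turaev's detection of simple loops by a self-intersection invariant \cite{Tur78}.
\item Theorem~\ref{thm:A} gives the best bound that depends only on $c(M)$. Individual towers may converge earlier, as Theorem~\ref{thm:B} shows. We do not treat boundary conditions on a noncompact boundary.
\end{enumerate}
\end{remark}

\section{Generalities on manifold calculus}
We recall the formal properties of the tower and then prove an estimate for its layers. Throughout, $\partial M$ is compact and $\dim(M)\le\dim(N)\le2$. The first inequality is harmless, since all spaces in the tower are empty if $M\ne\varnothing$ and $\dim(M)>\dim(N)$.

\subsection{Polynomial presheaves}\label{sec:facts}
We use Weiss' model \cite{Wei99}, whose version with boundary is in Section 10 of that paper. It agrees with the model of \cite{KK24a} by \cite[Sections 8--9]{BdBW13}.

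Let $\cO(M)$ be the poset of open subsets of $M$ containing $\partial M$. Let $\cO_k(M)$ consist of those that are the disjoint union of an open collar on $\partial M$ and at most $k$ open discs, and put $\cO_\infty(M)=\bigcup_k\cO_k(M)$. A \emph{presheaf} is a contravariant functor from $\cO(M)$ to spaces. Maps of presheaves may be zig-zags whose wrong-way maps are objectwise weak equivalences.

A presheaf $F$ is \emph{good} if it sends isotopy equivalences to weak equivalences and increasing unions to homotopy limits. It is \emph{polynomial of degree $\le k$} if it is good and
\begin{equation}\label{eq:cube}
F(V)\lra\holim_{\varnothing\ne S\subset\{0,\dots,k\}}F(V\setminus A_S),\qquad A_S=\textstyle\bigcup_{s\in S}A_s,
\end{equation}
is a weak equivalence whenever $V\in\cO(M)$ and $A_0,\dots,A_k$ are pairwise disjoint closed subsets of $V$ that avoid $\partial M$. For any presheaf $F$ one sets
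\[T_kF(V)=\holim_{U\in\cO_k(V)}F(U),\qquad T_\infty F=\holim_kT_kF.\]
We use the following facts from \cite[Sections 2--6]{Wei99}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{f:poly} If $F$ is good, then $T_kF$ is polynomial of degree $\le k$, and $F\to T_kF$ is a weak equivalence on $\cO_k(M)$. Degree $\le k$ implies degree $\le k+1$.
\item\label{f:unique} If $G$ is polynomial of degree $\le k$, then $G\to T_kG$ is a weak equivalence. Consequently, every map $F\to G$ factors through $T_kF$. Moreover, two maps $F\to G$ are homotopic if they become so after precomposition with a map $F'\to F$ that is a weak equivalence on $\cO_k(M)$.
\item\label{f:lim} The functor $T_k$ preserves homotopy limits, and homotopy limits of polynomial presheaves of degree $\le k$ are again such.
\item\label{f:ex} For a space $Y$, the presheaves $U\mapsto\Map(U^k,Y)$ and $U\mapsto\Map(\Conf_k(U),Y)$ are polynomial of degree $\le k$, by the pigeonhole argument of \cite[Example 2.4]{Wei99}. Here $\Conf_k$ denotes ordered configurations.
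\end{enumerate}

\subsection{Truncated maps}
A space is \emph{$m$-truncated} if its homotopy groups vanish above degree $m$ at all basepoints. We read this as ``empty or weakly contractible'' for $m=-1$ and as ``weakly contractible'' for $m\le-2$. A map is $m$-truncated if all of its homotopy fibres are. So the $(-2)$-truncated maps are the weak equivalences, and the $(-1)$-truncated maps are the inclusions of path components, up to weak equivalence. The class of $m$-truncated maps is closed under composition, base change, and homotopy limits, and it contains all maps between $m$-truncated spaces.

\begin{lemma}\label{lem:cells}
Let $L$ be a covariant space-valued functor on the poset of faces of a convex polytope, and let $r\ge0$. If $L(\sigma)$ is $m$-truncated for all $\sigma$ and weakly contractible for $\dim(\sigma)<r$, then $\holim L$ is $(m-r)$-truncated.
\end{lemma}

\begin{proof}
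The nerve of the poset of faces of $\sigma$ is $\sigma$ itself, so $\holim L$ is the space of compatible families of maps $\sigma\to L(\sigma)$. Add the faces one at a time, in order of increasing dimension. This writes $\holim L\to *$ as a composition of base changes of the restriction maps
\[\Map(\sigma,L(\sigma))\lra\Map(\partial\sigma,L(\sigma)).\]
Let $j=\dim(\sigma)$. For $j<r$ this map is a weak equivalence. In general its fibres are empty or $j$-fold loop spaces of $L(\sigma)$, and they are nonempty if $j\ge m+2$. So it is $(m-j)$-truncated, and hence $(m-r)$-truncated for $j\ge r$.
\end{proof}

\subsection{An estimate for the layers}
We call $M$ \emph{tame} if it is obtained from a compact manifold by deleting some boundary components. Every $M$ is an increasing union of tame $M_i\in\cO(M)$ that meet each component of $M$ in a connected or empty set. Such $M_i$ satisfy $c(M_i)\le c(M)$.

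\begin{proposition}\label{prop:estimate}
Let $c=c(M)\le k<\infty$, and let $\alpha\colon F\to G$ be a map between polynomial presheaves of finite degree. Suppose that $\alpha$ is a weak equivalence on $\cO_k(M)$ and is $m$-truncated on $\cO_\infty(M)$. Then $F(M)\to G(M)$ is $(m+c-k-1)$-truncated.
\end{proposition}

\begin{proof}
Let $K$ bound the degrees of $F$ and $G$.

Suppose first that $M$ is tame and that no component of $M$ is a compact surface. Then $M$ is obtained from a collar on $\partial M$ by adding $c$ handles of index $0$ and some number $n$ of handles of index $1$, and deleting the free boundary. Choose disjoint parallel copies $A_{i,0},\dots,A_{i,K}$ of the cocore of the $i$th $1$-handle. A face of $(\Delta^K)^n$ is a tuple $\sigma=(S_1,\dots,S_n)$ of nonempty subsets of $\{0,\dots,K\}$. We put
\[U_\sigma=M\setminus\textstyle\bigcup_{i}\bigcup_{s\in S_i}A_{i,s}.\]
Cutting a $1$-handle along $|S_i|$ cocores creates $|S_i|-1$ new discs, so $U_\sigma$ consists of a collar and $c+\dim(\sigma)$ discs. Applying \eqref{eq:cube} once for each $1$-handle gives $F(M)\simeq\holim_\sigma F(U_\sigma)$, and likewise for $G$. The homotopy fibre of $F(M)\to G(M)$ over a point $y$ is therefore $\holim_\sigma L(\sigma)$, where $L(\sigma)$ is the homotopy fibre of $F(U_\sigma)\to G(U_\sigma)$ over the restriction of $y$. Each $L(\sigma)$ is $m$-truncated, and it is weakly contractible if $c+\dim(\sigma)\le k$. Lemma~\ref{lem:cells} with $r=k+1-c$ gives the claim.

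Next let $M$ be any tame surface. Choose disjoint finite sets $A_0,\dots,A_K$, each containing one interior point of every compact component. For $S\ne\varnothing$, the surface $M\setminus A_S$ is tame, has no compact component, and satisfies $c(M\setminus A_S)=c$. The claim follows from the first case and \eqref{eq:cube}, since truncated maps are closed under homotopy limits.

For general $M$, apply this to tame $M_i$ as above and pass to the homotopy limit over $i$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $F$ be a good presheaf whose values on $\cO_\infty(M)$ are $1$-truncated, and let $c=c(M)$ be finite. Then $T_\infty F(M)\to T_kF(M)$ is a weak equivalence for $k\ge c+2$ and is $(-1)$-truncated for $k=c+1$.
\end{corollary}

\begin{proof}
All values of $T_kF$ are homotopy limits of $1$-truncated spaces, so they are $1$-truncated. The map $T_{k+1}F\to T_kF$ is a weak equivalence on $\cO_k(M)$. By Proposition~\ref{prop:estimate} with $m=1$, its value at $M$ is $(c-k)$-truncated for $k\ge c$.
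\end{proof}

The same decomposition shows that the finite stages commute with sequential colimits.

\begin{lemma}\label{lem:colim}
Let $M$ be tame and $k<\infty$. If $F_1\to F_2\to\dots\to F$ are good presheaves such that $\hocolim_iF_i\to F$ is a weak equivalence on $\cO_k(M)$, then $\hocolim_iT_kF_i(M)\to T_kF(M)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Consider the set of $V\in\cO(M)$ at which $\hocolim_iT_kF_i\to T_kF$ is a weak equivalence. It contains $\cO_k(M)$. Sequential homotopy colimits commute with the homotopy limit in \eqref{eq:cube}, so this set contains $V$ whenever it contains all $V\setminus A_S$ for some choice of $A_0,\dots,A_k$. Taking the $A_s$ to be components of $V$ shows inductively that it contains $\cO_\infty(M)$. Taking them to be cocores, and then finite sets, as in the proof of Proposition~\ref{prop:estimate}, shows that it contains $M$.
\end{proof}

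\subsection{The presheaf of embeddings}
From now on we write $E=\Emb_\partial(-,N)$, where embeddings are standard near the boundary with respect to fixed collars. This presheaf is good \cite[Proposition 1.4]{Wei99}. The derivative identifies $T_1E$ with the presheaf $\Bun_\partial(T-,TN)$ of fibrewise injective bundle maps that are standard over the boundary. We need the following form of the theorem of Krannich and Kupers. It is their result for manifold triads, with the deleted boundary components as free boundary.

\begin{theorem}[{\cite[Theorem 3.1, Remark 2.5]{KK24a}}]\label{thm:KK}
If $M$ is tame and $N$ is compact with $\dim(N)\le2$, then $E(M)\to T_\infty E(M)$ is a weak equivalence.
\end{theorem}

\begin{lemma}\label{lem:aspherical}
If $N$ is aspherical, then $E(U)$ is $1$-truncated for all $U\in\cO_\infty(M)$.
\end{lemma}

\begin{proof}
If $U$ contains $j$ discs, then $E(U)$ is equivalent to a bundle over $\Conf_j(\interior N)$ whose fibre is a product of Stiefel manifolds of frames in $\bR^{\dim(N)}$. These are $1$-truncated as $\dim(N)\le2$. The base is $1$-truncated by the Fadell--Neuwirth fibrations, since complements of finite sets in $N$ are aspherical.
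\end{proof}

The next lemma reduces convergence questions to connected targets; compare \cite[Lemma 2.14]{KK24a} for $k=\infty$.

\begin{lemma}\label{lem:components}
Let $M$ have finitely many components and let $1\le k\le\infty$. Then $E(M)\to T_kE(M)$ is equivalent to a disjoint union of finite products of maps
\[\Emb_\partial(M',N')\lra T_k\Emb_\partial(M',N'),\]
where $M'$ is a union of components of $M$ and $N'$ is a component of $N$.
\end{lemma}

\begin{proof}
The presheaf $\Map_\partial(-,\pi_0N)$ has discrete values and is polynomial of degree $\le1$. The fibre of $E\to\Map_\partial(-,\pi_0N)$ over $j\in\Map_\partial(M,\pi_0N)$ is the presheaf
\[U\longmapsto\textstyle\prod_{N'\in\pi_0N}\Emb_\partial\big(U\cap j^{-1}(N'),N'\big).\]
By \ref{f:lim}, $T_k$ preserves fibres and products. It remains to observe that for a good presheaf $F$ on a union of components $M'\subset M$ and finite $k$, the presheaf $(T_kF)(-\cap M')$ is polynomial of degree $\le k$ and agrees with $F(-\cap M')$ on $\cO_k(M)$. So it is $T_k(F(-\cap M'))$ by \ref{f:unique}.
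\end{proof}

\section{Convergence at a finite stage}
In this section we prove Theorem~\ref{thm:A}.

\subsection{Convergence}
We prove parts (i) and (ii) together, in four steps.

\subsubsection*{Step (1): Part (i) implies part (ii) for the same pair $(M,N)$}
This is Corollary~\ref{cor:stable}, which applies to $E$ by Lemma~\ref{lem:aspherical}.

\subsubsection*{Step (2): Part (i) holds if $M$ is tame and $N$ is connected and noncompact}
Exhaust $N$ by compact codimension zero submanifolds $N_1\subset N_2\subset\cdots$, each a neighbourhood of the previous one and of $e_\partial(\partial M)$. Put $E_i=\Emb_\partial(-,N_i)$. For tame $U\in\cO(M)$, the map $\hocolim_iE_i(U)\to E(U)$ is a weak equivalence. Indeed, $U$ is isotopy equivalent to a compact manifold, and a compact family of embeddings of the latter lands in some $N_i$.

The manifolds $N_i$ and $N$ have no closed components, so they are aspherical. Let $k=c(M)+2$. By Theorem~\ref{thm:KK} and Step (1), the maps $E_i(M)\to T_kE_i(M)$ are weak equivalences. By Lemma~\ref{lem:colim}, so is $E(M)\to T_kE(M)$. Finally, $T_\infty E(M)\to T_kE(M)$ is a weak equivalence by Corollary~\ref{cor:stable}.

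\subsubsection*{Step (3): Part (i) holds if $M$ is tame}
By Lemma~\ref{lem:components} we may assume that $N$ is connected. Then either Theorem~\ref{thm:KK} or Step (2) applies.

\subsubsection*{Step (4): Part (i) holds in general}
The manifold $M$ is an increasing union of tame open subsets, and both $E$ and $T_\infty E$ send this union to a homotopy limit. \qed

\subsection{Optimality of the bound}
We now prove part (iii). Let $N=D^2$ and $M=I\sqcup P$, where $I=[0,1]$, $P=\ul c\times S^1$, and $\ul c=\{1,\dots,c\}$. Fix an embedded arc $\gamma_0\in\Emb_\partial(I,D^2)$ and disjoint closed discs $D_1,\dots,D_c$ in the interior of $D^2$, all on the same side of $\gamma_0$. Let $p\colon P\hookrightarrow D^2$ parametrise their boundaries. For $J\subset\ul c$ put $N_J=D^2\setminus\bigcup_{j\in J}D_j$.

The space $\Bun_\partial(TI,TN_J)$ is equivalent to a space of paths with fixed endpoints in $N_J\times S^1$, so it is homotopy discrete. Comparison with $\gamma_0$ identifies its set of components with $\langle x_j\mid j\in J\rangle\times\bZ$, where $x_j$ is a loop around $D_j$ and the second factor records the rotation number. Define $\beta\in\pi_0\Bun_\partial(TI,TN_{\ul c})$ by
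\[\beta=\begin{cases}(1,1)&\text{if }c=0,\\ (x_1^2,0)&\text{if }c=1,\\ ([\cdots[[x_1,x_2],x_3],\dots,x_c],0)&\text{if }c\ge2.\end{cases}\]
For every proper subset $J\subset\ul c$, the image of $\beta$ in $\pi_0\Bun_\partial(TI,TN_J)$ is the class of $\gamma_0$.

However, $\beta$ is not the class of an embedded arc $\gamma$. For $c=0$ this holds because embedded arcs have rotation number zero. For $c\ge1$, note that the exponent sum of $x_j$ in the class of $\gamma$ is $0$ if $D_j$ lies on the same side of $\gamma$ as of $\gamma_0$, and is $\pm1$ otherwise. This excludes $x_1^2$. If all exponent sums vanish, then $\gamma$ and $\gamma_0$ are homotopic in $N_{\ul c}$ to the same arc in $\partial D^2$. This excludes the commutator, which is nontrivial.

\subsubsection*{A point of the $(c+1)$st stage}
For $U\in\cO(M)$, put $V=U\cap I$ and let $J(U)\subset\ul c$ be the set of circles that $U$ meets. The presheaf $Z_0(U)=\Emb_\partial(V,N_{J(U)})$ maps to $E$ by $g\mapsto g\sqcup p|_{U\cap P}$. It also maps to the presheaf $Z$ whose value at $U$ is the homotopy pullback of
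\[\Bun_\partial(TV,TN_{J(U)})\lra\holim_{J}\Bun_\partial(TV,TN_J)\longleftarrow\holim_J\Emb_\partial(V,N_J),\]
where $J$ runs over the subsets of $J(U)$ different from $\ul c$.

The map $Z_0\to Z$ is a weak equivalence on $\cO_{c+1}(M)$. Indeed, if $J(U)\ne\ul c$, then both homotopy limits are given by their value at $J=J(U)$. If $J(U)=\ul c$ and $U\in\cO_{c+1}(M)$, then $V\in\cO_1(I)$, so the derivative is a weak equivalence from embeddings of $V$ to bundle maps.

For $U=M$ the middle space is homotopy discrete, and $\beta$ and $\gamma_0$ have the same image in it. They thus define a point of $Z(M)$. Let $x$ be its image under
\[Z(M)\lra T_{c+1}Z(M)\simeq T_{c+1}Z_0(M)\lra T_{c+1}E(M).\]

\subsubsection*{This point does not come from an embedding}
Let $P_0\subset P$ consist of one small open interval in each circle, and put $N'=D^2\setminus p(\overline{P_0})$. The inclusion $N_{\ul c}\subset N'$ is a homotopy equivalence, and the argument above shows equally that $\beta$ is not the class of an embedded arc in $N'$. Restriction gives maps
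\[E(M)\lra T_{c+1}E(M)\lra\holim_{V\in\cO_1(I)}E(V\sqcup P_0)\lra\Emb(P_0,D^2),\]
where the last one uses that constant presheaves are polynomial. We take homotopy fibres over $p|_{P_0}$. By isotopy extension, the fibre of the first space consists of the embeddings that agree with $p$ on $\overline{P_0}$, and the fibre of the third is $T_1\Emb_\partial(I,N')\simeq\Bun_\partial(TI,TN')$. By construction, $x$ lifts to a point in the fibre of the second space that maps to $\beta$. If $x$ lay in the component of an embedding, then this lift would come from the fibre of the first space. Then $\beta$ would be the class of an embedded arc in $N'$, a contradiction. \qed

\begin{example}
The third stage can be necessary even for connected $M$. For $M=S^1$ and $N=\bR^2$, the Gauss map goes from $E$ to the presheaf of $\bZ/2$-equivariant maps $\Conf_2(U)\to S^1$. This presheaf is polynomial of degree $\le2$ by \ref{f:lim} and \ref{f:ex}. On one and two intervals, both presheaves take the values $S^1$ and $(S^1)^3$, and the Gauss map is a weak equivalence. So $T_2\Emb(S^1,\bR^2)$ is the space of odd maps $S^1\to S^1$. It has one component for every odd integer, whereas $\Emb(S^1,\bR^2)$ has two components.
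\end{example}

\section{Compact surfaces and the second stage}
In this section we prove Theorem~\ref{thm:B}. The essential case is the following.

\begin{proposition}\label{prop:closed}
If $M$ is a closed connected surface and $N$ is a connected aspherical surface, then $E(M)\to T_2E(M)$ is a weak equivalence.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:A}~(ii), it suffices to show that every $x\in T_2E(M)$ lies in the component of an embedding.

\medskip\noindent\emph{Step (1): Removing a disc.}
Fix a closed disc $D\subset M$ with centre $*$. The restriction of $x$ to $T_2E(\interior D)\simeq E(\interior D)$ lies in the component of an embedding $e\colon D\hookrightarrow\interior N$. Put $M^\circ=M\setminus\interior D$ and $N^\circ=N\setminus\interior e(D)$, with boundary condition $e|_{\partial D}$. On $\cO(M^\circ)$ we consider the presheaves
\[E^\circ=\Emb_\partial(-,N^\circ)\quad\text{and}\quad X(U)=\hofib_e\big(T_2E(U\cup D)\to T_2E(\interior D)\big),\]
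and we regard $x$ as a point of $X(M^\circ)$. The presheaf $X$ is polynomial of degree $\le2$ and has $1$-truncated values.

Extension by $e$ gives a map $\iota\colon E^\circ\to X$. It is a weak equivalence on $\cO_1(M^\circ)$ by isotopy extension, because $U\cup D\in\cO_2(M)$ for $U\in\cO_1(M^\circ)$. We obtain a map
\[\rho\colon X\lra T_1X\simeq T_1E^\circ\simeq\Bun_\partial(T-,TN^\circ)\]
such that $\rho\iota$ is the derivative. Since $c(M^\circ)=0$, Proposition~\ref{prop:estimate} with $k=m=1$ shows that $\rho$ is $(-1)$-truncated at $M^\circ$. It therefore suffices to show that the bundle map $\rho(x)$ is homotopic, relative to the boundary, to the derivative of an embedding.

\medskip\noindent\emph{Step (2): The underlying map.}
Let $f\colon M^\circ\to N^\circ$ be the map covered by $\rho(x)$. Suppose that $f$ lifts to a connected covering space $\widetilde N$ of $N^\circ$. The lift sends $\partial D$ homeomorphically onto a boundary circle of $\widetilde N$, which is thus nullhomologous mod $2$. This forces $\widetilde N$ to be compact with no other boundary component, so the covering has one sheet. We conclude that $N$ is closed and that $f$ is surjective on fundamental groups.

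Since $f$ is covered by a bundle map that is standard on the boundary, it pulls back the orientation local system $\bZ^w$ and the relative Euler class of $N^\circ$ to those of $M^\circ$. It also preserves fundamental classes in $H_2(-,\partial;\bZ^w)$, as these are detected on the boundary. Hence $\chi(M^\circ)=\chi(N^\circ)$, and this number is negative since $N$ is closed and aspherical. A surjection between free groups of the same finite rank is injective, so $f$ is an isomorphism on fundamental groups.

A map between compact connected surfaces of negative Euler characteristic that is an isomorphism on fundamental groups and a diffeomorphism on the boundary is homotopic, relative to the boundary, to a diffeomorphism \cite[Theorem 13.1]{Hem76}. We use this diffeomorphism and $e$ to identify $N$ with $M$. Then $\rho(x)$ is homotopic to an automorphism $\varphi$ of $TM^\circ$ that covers the identity. We extend $\varphi$ by the identity over $D$.

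Relative to $D$, such automorphisms are classified up to homotopy by a class $u\in H^1(M,D;\bZ^w)$. This is a crossed homomorphism on $\pi_1(M,*)$, and $2\pi u(a)$ is the total angle by which $\varphi$ rotates along the loop $a$. It remains to show that $u=0$.

\medskip\noindent\emph{Step (3): The bundle map.}
For a surface $U$ without boundary, let $C[U]$ be the spherical blow-up of $U\times U$ along the diagonal. Its interior is $\Conf_2(U)$, its boundary is the bundle $STU$ of tangent rays, and it is functorial in embeddings. By \ref{f:unique} and \ref{f:ex}, the map from $E$ to the presheaf $\Map(C[-],C[M])$ factors through $T_2E$.

Let $W\subset C[M]$ be the subspace lying over the pairs $(y,y)$, $(y,*)$, and $(*,y)$ with $y\in M$. For $U\in\cO(M^\circ)$, let $W_U\subset W$ be the open subset on which $y\in U\cup D$. The presheaf $G(U)=\Map(W_U,C[M])$ is polynomial of degree $\le1$. There are two maps from $X$ to $G$.
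\begin{itemize}[leftmargin=*]
\item The first is the composition $X(U)\to T_2E(U\cup D)\to\Map(C[U\cup D],C[M])\to G(U)$.
\item The second is $\theta\rho$, where $\theta\colon\Bun_\partial(TU,TM^\circ)\to G(U)$ is defined as follows. Extend a bundle map $\psi$, covering a map $g$, by the identity over $D$. Then $\theta(\psi)$ is given by $\psi$ on tangent rays, and by $(y,*)\mapsto(g(y),*)$ and $(*,y)\mapsto(*,g(y))$ for $y\ne *$. This is well defined and continuous, because $g^{-1}(*)=\{*\}$ and $\psi$ is the identity near $*$.
\end{itemize}
These two maps agree after precomposition with $\iota$, so they are homotopic by \ref{f:unique}. Evaluating at $x$, we find that $\theta(\varphi)\colon W\to C[M]$ extends up to homotopy over $C[M]$.

Let $a\colon[0,1]\to M$ parametrise a smoothly embedded circle with $a(0)=a(1)=*$. The map $(s,t)\mapsto(a(s),a(t))$ extends from $\{0<s<t<1\}$ to a continuous map from the triangle $\{0\le s\le t\le1\}$ to $C[M]$. Its restriction to the boundary is a loop $\lambda$ in $W$ that is nullhomotopic in $C[M]$. Hence $\theta(\varphi)\circ\lambda$ is nullhomotopic in $C[M]$ as well.

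These two loops differ only on the edge $s=t$, where the loop $\dot a$ of tangent rays is replaced by $\varphi\circ\dot a$. So $z^{u(a)}=1$ in $\pi_1C[M]$, where $z$ is the circle of tangent rays at $*$. The projection $C[M]\to M$ is a fibre bundle whose fibre is diffeomorphic to $M^\circ$, with boundary $z$. As $\pi_2M=0$, the free group $\pi_1M^\circ$ injects into $\pi_1C[M]$, and $z$ is a nontrivial element of it. Therefore $u(a)=0$. Embedded circles through $*$ generate $\pi_1(M,*)$, so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:components} we may assume that $N$ is connected. If $M$ has no closed component, the claim is Theorem~\ref{thm:A}~(ii). If $M$ is closed and connected, it follows from that theorem and Proposition~\ref{prop:closed}.

In the remaining case, $M=M_1\sqcup M_2$ with $M_1$ closed and connected and $M_2\ne\varnothing$. It suffices to show that $T_2E(M)$ is empty. Suppose that it contains a point $x$, with underlying map $f\colon M\to N$. By Proposition~\ref{prop:closed} applied to the restriction of $x$ to $M_1$, the map $f|_{M_1}$ is homotopic to a diffeomorphism onto $N$. The presheaf
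\[U\longmapsto\Map\big((U\cap M_1)\times(U\cap M_2),\Conf_2(N)\big)\]
is polynomial of degree $\le2$ and receives a map from $E$. The same holds with $N\times N$ in place of $\Conf_2(N)$. So by \ref{f:unique}, the map $f|_{M_1}\times f|_{M_2}$ is homotopic to one that avoids the diagonal of $N\times N$. This is impossible: its restriction to $M_1\times\{y\}$, for $y\in M_2$, has mod $2$ intersection number $1$ with the diagonal.
\end{proof}

\section{The sphere and the projective plane}
In this section we prove Theorem~\ref{thm:C} and Corollary~\ref{cor:D}. Until the last subsection, $N$ is $S^2$ or $\RP^2$, $M$ is as in Theorem~\ref{thm:C}, and $G=\SO(3)$ acts on $N$ by isometries. The idea is that Corollary~\ref{cor:stable} applies once we take homotopy orbits by $G$.

\subsection{Barycentre spaces}
Let $\mathsf{Fin}_k$ be the category of nonempty sets with at most $k$ elements, and write $\Delta^I$ for the simplex with vertex set $I$. The barycentre space $B_k(X)$ of a space $X$ is the coend of $\Delta^I\times X^I$ over $I\in\mathsf{Fin}_k$, so $B_k$ preserves homotopies. The inclusion $B_k(X)\subset B_{k+1}(X)$ is based nullhomotopic, by gradually moving all weight to the basepoint.

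For a space $Y$, let $\ul Y$ be the presheaf with value $Y$ on nonempty open sets and value a point on $\varnothing$.

\begin{lemma}\label{lem:bary}
For $1\le k<\infty$, the inclusion of constant maps induces an equivalence $T_k\ul Y\simeq\Map(B_k(-),Y)$, compatibly with varying $k$.
\end{lemma}

\begin{proof}
If $U$ consists of $j$ discs with $1\le j\le k$, then $B_k(U)\simeq\Delta^{j-1}$. Also $B_k(\varnothing)=\varnothing$. So the inclusion of constant maps is a weak equivalence on $\cO_k(M)$, and by \ref{f:unique} it suffices to show that $\Map(B_k(-),Y)$ is polynomial of degree $\le k$.

We claim that the map to $B_k(X)$ from the corresponding homotopy coend is a weak equivalence when $X$ has the homotopy type of a CW complex. Both constructions preserve homotopy equivalences and commute with realising simplicial sets, so we may assume that $X$ is a set. Then the homotopy coend is the homotopy colimit of the simplices $\Delta^I$ over the category of maps $I\to X$. The space $B_k(X)$ is the $(k-1)$-skeleton of the simplex on $X$, which is the homotopy colimit of its simplices. The functor that sends $I\to X$ to its image is a left adjoint between the two indexing categories, so it is an equivalence on nerves. As simplices are contractible, this proves the claim.

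It follows that $\Map(B_k(U),Y)\simeq\holim_{I\in\mathsf{Fin}_k}\Map(U^I,Y)$, naturally in $U$. The right side is polynomial of degree $\le k$ by \ref{f:lim} and \ref{f:ex}.
\end{proof}

\subsection{The finite stages}
\begin{proof}[Proof of Theorem~\ref{thm:C}~(i)]
If $\dim(M)=0$, then $M\in\cO_k(M)$ and $B_k(M)$ is a simplex, so there is nothing to prove. Assume that $d=\dim(M)\ge1$. Define a good presheaf $F$ by the homotopy orbits $F(U)=E(U)\sslash G$ for $U\ne\varnothing$, and by $F(\varnothing)=*$.

The values of $F$ on $\cO_\infty(M)$ are $1$-truncated. Indeed, if $U$ is a nonempty union of discs, then the derivative at the centre of one disc gives a $G$-map from $E(U)$ to the bundle of $d$-frames of $N$. Its homotopy fibre is the space of embeddings of the other discs into the complement of a point of $N$, which is $1$-truncated by Lemma~\ref{lem:aspherical}. The bundle of orthonormal $d$-frames is a finite union of $G$-orbits with finite stabilisers, so its homotopy orbits are $1$-truncated too.

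There is a fibre sequence of presheaves $E\to F\to\ul{BG}$. By \ref{f:lim} and Lemma~\ref{lem:bary}, it yields for $1\le k<\infty$ a map of fibre sequences
\begin{equation}\label{eq:fibseq}
\begin{tikzcd}
E(M)\rar\dar&F(M)\rar\dar&BG\dar{\kappa}\\
T_kE(M)\rar&T_kF(M)\rar&\Map(B_k(M),BG),
\end{tikzcd}
\end{equation}
where $\kappa$ is the inclusion of constant maps. In the homotopy limit over $k$, the right vertical map becomes a weak equivalence, because $\hocolim_kB_k(M)$ is contractible. The left one does so by Theorem~\ref{thm:A}~(i). As $BG$ is connected, we get $F(M)\simeq T_\infty F(M)$. In particular, $F(M)$ is $1$-truncated.

For $k\ge c+2$, Corollary~\ref{cor:stable} now shows that the middle vertical map in \eqref{eq:fibseq} is a weak equivalence. Hence $T_kE(M)$ is the homotopy pullback of $F(M)\to BG\leftarrow\hofib(\kappa)$. Evaluation at the basepoint is a left inverse to $\kappa$. This provides a nullhomotopy of $\hofib(\kappa)\to BG$ and an equivalence
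\[\hofib(\kappa)\simeq\Omega\Map_*(B_k(M),BG)\simeq\Map_*(B_k(M),G),\]
both natural in the based space $B_k(M)$. We obtain $T_kE(M)\simeq E(M)\times\Map_*(B_k(M),G)$. By naturality for $B_k(M)\to *$, the map from $E(M)$ is the inclusion of the first factor. By naturality for the nullhomotopic map $B_k(M)\to B_{k+1}(M)$, the map $T_{k+1}E(M)\to T_kE(M)$ factors through $E(M)$.
\end{proof}

\subsection{Failure of convergence}
We have to show that the factor $\Map_*(B_k(M),G)$ is nontrivial. The space $B_k(M)$ can be rationally acyclic, so we use $K$-theory. Let $K(1)$ be mod $2$ complex $K$-theory, which has a K\"unneth isomorphism.

\begin{lemma}\label{lem:K}
If $X$ is $S^1$, $S^2$, or $\RP^2$, and $k\ge1$, then $\widetilde{K(1)}_*B_k(X)\ne0$.
\end{lemma}

\begin{proof}
Kallel and Karoui showed that $\Sigma B_k(X)$ is homotopy equivalent to the symmetric smash power $Y_k(X)=(\Sigma X)^{\wedge k}/\Sigma_k$ \cite[Theorems 1.1 and 1.3]{KaKa11}. Using reduced suspensions, $Y_k(X)$ is the one-point compactification of the symmetric power $\Sym^k(\bR\times(X\setminus *))$. Since $\Sym^k(\bC)\cong\bC^k$, we have $Y_k(S^1)\cong S^{2k}$, which settles the case $X=S^1$.

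For $X=\RP^2$, consider the open subset of $Y_k(X)$ on which the $k$ real coordinates are distinct. Collapsing its complement gives a map $Y_k(X)\to\Sigma^kX^{\wedge k}$, natural for closed based subspaces of $X$. For $S^1$ it has degree $\pm1$, since it collapses the complement of an open cell in $S^{2k}$. So the map $\Sigma^k(S^1)^{\wedge k}\to\Sigma^k(\RP^2)^{\wedge k}$ induced by $S^1\subset\RP^2$ factors up to homotopy through $Y_k(\RP^2)$. This map is injective on $\widetilde{K(1)}_*$, by the K\"unneth isomorphism and the cofibre sequence $S^1\xrightarrow{2}S^1\to\RP^2$.

For $X=S^2$ we may assume $k\ge2$. Stratify $\Sym^k(\bR\times\bC)$ by the multiplicities $(k_1,\dots,k_j)$ of the distinct real coordinates, in increasing order. The strata are open cells $\bR^j\times\prod_i\Sym^{k_i}(\bC)$ of dimension $2k+j$. Thus $\widetilde H_*(Y_k(S^2);\bZ)$ is computed by a complex $C$ with one generator for each composition of $k$. Its differential is the alternating sum of the terms that merge $k_i$ and $k_{i+1}$, with coefficient $\binom{k_i+k_{i+1}}{k_i}$. This coefficient is the degree of the map
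\[\Sym^{k_i}(\bC)\times\Sym^{k_{i+1}}(\bC)\lra\Sym^{k_i+k_{i+1}}(\bC).\]
Let $C'$ be the complex obtained by replacing all binomial coefficients by $1$. Up to a shift, it is the augmented chain complex of a simplex with $k-1$ vertices, so it is acyclic. Multiplying the generator $(k_1,\dots,k_j)$ by $k_1!\cdots k_j!$ defines an injective chain map $C'\to C$ with finite cokernel. So the homology of $C$ is finite, and
\[\prod_n|H_n(C)|^{(-1)^n}=\prod_{(k_1,\dots,k_j)}(k_1!\cdots k_j!)^{(-1)^j}.\]
The exponent of $n!$ on the right is the coefficient of $t^{k-n}$ in
\[\sum_{j\ge1}(-1)^j\,j\,\Big(\frac{t}{1-t}\Big)^{j-1}=-(1-t)^2.\]
Hence the product equals $((k-1)!)^2/(k!\,(k-2)!)=(k-1)/k$. By the Atiyah--Hirzebruch spectral sequence, the reduced complex $K$-homology groups of $Y_k(S^2)$ are finite and satisfy $|\widetilde K_0|/|\widetilde K_1|=(k-1)/k$. This number has nonzero $2$-adic valuation, so one of the two groups has $2$-torsion. Therefore $\widetilde{K(1)}_*Y_k(S^2)\ne0$.
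\end{proof}

\begin{lemma}\label{lem:v1}
If $B$ is a finite based complex with $\widetilde{K(1)}_*B\ne0$, then $\pi_i\Map_*(B,G)\ne0$ for infinitely many $i$.
\end{lemma}

\begin{proof}
Let $v$ be the Adams self-map of a mod $2$ Moore space $A$. For a based space $Z$ there is a spectrum $\Phi_v(Z)$ whose homotopy groups are the $v$-periodic groups $v^{-1}\pi_*(Z;A)$. It only depends on a highly connected cover of $Z$, and there are equivalences of spectra
\[\Phi_v\Map_*(B,Z)\simeq\Map(B,\Phi_vZ)\quad\text{and}\quad\Phi_vZ\simeq\Map(A,\Phi_1Z),\]
where $\Phi_1$ is the Bousfield--Kuhn functor \cite[Theorem 1.1, Lemma 3.1]{Kuh08}. A theorem of Mahowald \cite{Mah82} says that $\Phi_1(S^3)$ is the $K(1)$-localisation of $\Sigma^{\infty}\Sigma^3\RP^2$; see also \cite{Kuh08}. As $S^3$ is the universal cover of $G$, we get
\[\Phi_v\Map_*(B,G)\simeq DB\wedge DA\wedge L_{K(1)}\Sigma^\infty\Sigma^3\RP^2,\]
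with $D$ the Spanier--Whitehead dual. All three factors have nonzero $K(1)$-homology, so this spectrum is nontrivial. It would be trivial if $\Map_*(B,G)$ had only finitely many nonzero homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}~(ii)]
Fix an embedding as basepoint and any $1\le k<\infty$. Both middle spaces in \eqref{eq:fibseq} are $1$-truncated. So for $i\ge2$, the map $\pi_iE(M)\to\pi_iT_kE(M)$ is identified with the map induced by $\kappa$ on $\pi_{i+1}$, whose cokernel is $\pi_i\Map_*(B_k(M),G)$.

A noncontractible component of $M$ is either homotopy equivalent to a nontrivial wedge of circles, or is a closed surface. In the second case it is diffeomorphic to $N$, since it embeds into $N$. So one of $X=S^1,S^2,\RP^2$ is a retract of $M$ up to homotopy. With a suitable basepoint, $\Map_*(B_k(X),G)$ is then a retract of $\Map_*(B_k(M),G)$ up to homotopy. By Lemmas~\ref{lem:K} and~\ref{lem:v1}, the cokernel above is nonzero for infinitely many $i$.
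\end{proof}

\subsection{Diffeomorphism groups}
\begin{proof}[Proof of Corollary~\ref{cor:D}]
We have $\Diff_\partial(\Sigma)=\Emb_\partial(\Sigma,\Sigma)$. Theorems~\ref{thm:B} and~\ref{thm:C} leave only the case where $\Sigma$ is aspherical and $k=1$, in which the target is $\Bun_\partial(T\Sigma,T\Sigma)$. For $\Sigma=D^2$ this is $\Omega^2\mathrm{O}(2)\simeq *$, and $\Diff_\partial(D^2)$ is contractible by \cite{Sma59}.

For aspherical $\Sigma$, the map $\Diff_\partial(\Sigma)\to\Map_\partial(\Sigma,\Sigma)$ is $(-1)$-truncated, by the classical results on components of diffeomorphism groups \cite{EE69,Gra73} and on homotopic diffeomorphisms (see \cite[Remark 2.6]{KK24a}). If the tower converged at stage $1$, then the fibre of $\Bun_\partial(T\Sigma,T\Sigma)\to\Map_\partial(\Sigma,\Sigma)$ over the identity would thus be weakly contractible. This fibre is the group of bundle automorphisms of $T\Sigma$ that are trivial over the boundary. Its group of components contains $H^1(\Sigma,\partial\Sigma;\bZ^w)\cong H_1(\Sigma;\bZ)$, which is nonzero unless $\Sigma$ is a disc.
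\end{proof}

\end{document}
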